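\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assertion}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cZ}{{\mathcal Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The fundamental group of the mirror]{On the fundamental group of\\ the mirror of a Fano manifold}
\author{Claude}
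\date{Autonomous unpublished manuscript}

\begin{abstract}
Hori predicted that the fundamental group of the Landau--Ginzburg mirror of a Fano manifold with an anti-canonical divisor is free abelian, of the same rank as the automorphism group of the pair. We prove this, up to a finite abelian summand, for the Gross--Siebert mirror of every Fano manifold with a log canonical anti-canonical divisor of maximal intersection. We also identify the units on the mirror, modulo constants, with the one-parameter groups of automorphisms of the pair. The finite summand does occur, already for the plane with a nodal cubic.
\end{abstract}

\maketitle

\section{Introduction}

The study of fundamental groups of divisor complements goes back to Zariski~\cite{Za}. Its best known result, due to Fulton and Deligne~\cite{Fu,De2}, says that the complement of a nodal plane curve has abelian fundamental group. Mirror symmetry suggests a statement of the same kind for varieties that come with no equations, and it predicts the rank of the group.

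Let $X$ be a Fano manifold and $\Delta$ an anti-canonical divisor. A mirror of $(X,\Delta)$ is an open Calabi--Yau variety $Z$ with a function whose Jacobi ring should be the quantum cohomology of $X$. This requirement sees only the critical points and says little about $Z$ itself. Li, Sottile, and Zhang~\cite{LSZ} record a further requirement, which they attribute to Hori.

\begin{ass}[Hori]\label{A:Hori}
If a maximal torus of $\Aut(X,\Delta)$ has dimension $r$, then the optimal mirror of $(X,\Delta)$ has fundamental group $\ZZ^r$.
\end{ass}

For a toric pair the mirror is a torus~\cite{HV}, and the assertion is clear. In~\cite{LSZ} it is proved for flag manifolds of type $A$, whose mirrors~\cite{Ri} are open Richardson varieties. The proof finds determinantal equations for the boundary and reduces to plane curves.

Gross and Siebert~\cite{GS1,GS2} have constructed an \emph{intrinsic mirror} in far greater generality, extending the construction of~\cite{GHK1} for surfaces. We assume that $(X,\Delta)$ is log canonical and has \emph{maximal intersection}: on some log resolution, $\dim X$ divisors of discrepancy $-1$ meet at a point. When $\Delta$ has normal crossings, this means that it has a zero-dimensional stratum. The intrinsic mirror is then an affine variety whose coordinate ring is defined by Gromov--Witten invariants. It depends on a resolution of $(X,\Delta)$ and on a K\"ahler parameter (Section~\ref{S:Mirror}). Our main result holds for all these choices.

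\begin{thm}\label{T:main}
Let $X$ be a Fano manifold of dimension $n\geq2$, and let $\Delta$ be an anti-canonical divisor such that $(X,\Delta)$ is log canonical with maximal intersection. Let $Z$ be its intrinsic mirror, and let $T$ be the identity component of $\Aut(X,\Delta)$. Then $T$ is a torus, and the following hold.
\begin{enumerate}
\item The group $\pi_1(Z)$ is abelian and is generated by $n$ elements.
\item There are natural isomorphisms
\[
 \cO(Z)^\times/\CC^\times\ \simeq\ H^1(Z,\ZZ)\ \simeq\ \Hom(\CC^\times,T)\,.
\]
\end{enumerate}
Thus $\pi_1(Z)$ is the direct sum of $\ZZ^{\dim T}$ and a finite abelian group.
\end{thm}

We use the Fano condition only to know that $\Delta$ is the support of an effective ample divisor, and the theorem holds under that weaker hypothesis. It applies to every flag manifold $G/P$ with the divisor of~\cite{KLS}, which is resolved by a brick manifold~\cite{Es}. It applies as well to irrational Fano threefolds~\cite{Ka}, where there are no cluster charts to compute with.

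Teleman~\cite{Te} proposed that an action of a torus $T$ is mirror to a map to the dual torus $T^\vee=\Spec\CC[\Hom(\CC^\times,T)]$. The theorem provides such a map, and shows that the mirror has no other maps to tori.

\begin{cor}\label{C:main}
There is a morphism $Z\to T^\vee$ through which every morphism from $Z$ to a torus factors. It identifies $\pi_1(Z)$ modulo torsion with $\pi_1(T^\vee)$. The group $\pi_1(Z)$ is finite if and only if $\Aut(X,\Delta)$ is finite, and it is $\ZZ^n$ if and only if $(X,\Delta)$ is toric.
\end{cor}

The finite summand cannot be removed. In Example~\ref{E:cubic} we show that the mirror of $\PP^2$ with a nodal cubic has fundamental group $\ZZ/3$, so that Assertion~\ref{A:Hori}, read literally, fails for intrinsic mirrors. We do not determine this summand in general, although Remark~\ref{R:torsion} gives a criterion for it to vanish. Nor do we compare the intrinsic mirror of $G/P$ with the mirror used in~\cite{LSZ}.

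For cluster varieties, dualities such as Theorem~\ref{T:main}(2) can be read from a seed~\cite{GHK2}, and the fundamental group is abelian because there is an open torus. For general log Calabi--Yau pairs it need not be abelian; see~\cite{BF,GLM} for results up to finite index. Like Nori~\cite{No} and Koll\'ar and Xu~\cite{KX}, we study the fundamental group near an ample boundary. There it is generated by the loops in a torus together with the loops in a graph. The main point is that the latter contribute nothing more. We show this with the local Lefschetz numbers of Baum, Fulton, and Quart~\cite{BFQ}. For the rank, we identify both sides of (2) with the parallel vector fields on a tropical manifold. This follows the approach to Hodge theory in~\cite{GS0}, where the singularities of the tropical manifold are required to be simple. We replace that hypothesis by two applications of the Hodge index theorem, one on each side of the mirror.

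Section~\ref{S:Mirror} collects what we need about the intrinsic mirror. In Section~\ref{S:Expect} we introduce parallel fields and compute an example. Section~\ref{S:Aut} relates parallel fields to automorphisms. We prove Theorem~\ref{T:main} in Section~\ref{S:Main}, except for Lemma~\ref{L:local}, which is the subject of Section~\ref{S:Proof}.

\section{Intrinsic mirrors}\label{S:Mirror}

Let $(X,\Delta)$ be as in Theorem~\ref{T:main}. Set $U:=X\smallsetminus\Delta$, and let $\Omega$ be a rational $n$-form on $X$ with divisor $-\Delta$. Consider a projective log resolution $Y\to X$ that is an isomorphism over $U$, with boundary $D=Y\smallsetminus U=D_1\cup\dots\cup D_s$. We require that every nonempty intersection $D_\tau:=\bigcap_{i\in\tau}D_i$ be connected.

Since the pair is log canonical, $\Omega$ has at most simple poles on $Y$. Call $D_i$ \emph{good} if $\Omega$ has a pole along it. Let $\Sigma$ be the simplicial complex of sets $\tau$ of good indices with $D_\tau\neq\emptyset$. A face with $n$ elements is a \emph{facet}, and one with $n-1$ elements is a \emph{ridge}. We allow the empty face, whose link is $\Sigma$.

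\begin{prop}\label{P:model}
We may choose $(Y,D)$ so that the following hold.
\begin{enumerate}
\item Every face lies in a facet. Every ridge $\rho$ lies in exactly two facets $\sigma,\sigma'$. The curve $C_\rho:=D_\rho$ is $\PP^1$, and it meets the components of $D$ not containing it only at $D_\sigma$ and $D_{\sigma'}$.
\item The link of a face is connected if it has dimension at least one. It has finite fundamental group if it has dimension at least two.
\item There is an ample divisor $F=\sum_{i=1}^s a_iD_i$ with all $a_i\in\ZZ_{>0}$.
\end{enumerate}
\end{prop}

\begin{proof}
Take a $\QQ$-factorial dlt modification $(X',\Delta')$ of $(X,\Delta)$ as in~\cite[\S1.4]{Ko}. Resolve it without changing its simple normal crossings locus, and blow up strata to make the intersections connected. Statement (1) and the connectedness in (2) are proved in~\cite[\S\S1.1--1.2]{GS2}.

Each link in the dual complex of $\Delta'$ is the dual complex of a dlt log Calabi--Yau pair with maximal intersection. In dimension at least two such a complex has finite fundamental group, by the results of Koll\'ar and Xu~\cite{KX} and Braun~\cite{Br}; see also~\cite[Corollary 1]{Mo}. As $\Sigma$ is a subdivision of this dual complex, its links are homeomorphic to these links or to iterated suspensions of them. This gives (2).

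As $X$ is smooth, some exceptional divisor on $Y$ is ample over $X$. Adding a large multiple of the pullback of $\Delta$ gives (3).
\end{proof}

Fix any $(Y,D)$ with these properties. It satisfies Assumptions 1.1 of~\cite{GS2}. For a ridge $\rho$ we always write $\sigma=\rho\cup\{j\}$ and $\sigma'=\rho\cup\{j'\}$ for the two facets, and we set
\[
 \delta_\rho\ :=\ (D_1\cdot C_\rho,\dots,D_s\cdot C_\rho)\ \in\ \ZZ^s\,.
\]
This vector is supported on $\sigma\cup\sigma'$, and its entries at $j$ and $j'$ are $1$.

A \emph{K\"ahler parameter} is a homomorphism $q\colon N_1(Y)\to\CC^\times$ on the lattice of numerical curve classes. Let $R$ be the free $\CC[t]$-module with a basis $\vartheta_p$ indexed by the vectors $p\in\ZZ_{\geq0}^s$ whose support is a face of $\Sigma$. Gross and Siebert~\cite{GS1} define a commutative and associative product, which we specialize to
\begin{equation}\label{Eq:product}
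 \vartheta_{p_1}\vartheta_{p_2}\ =\ \sum_{p,\beta}N^\beta_{p_1p_2p}\;q(\beta)\,t^{F\cdot\beta}\,\vartheta_p\,.
\end{equation}
Here $N^\beta_{p_1p_2p}$ is a punctured Gromov--Witten invariant. It vanishes unless $\beta$ is effective and
\begin{equation}\label{Eq:weights}
 p_1+p_2-p\ =\ (D_1\cdot\beta,\dots,D_s\cdot\beta)\,.
\end{equation}
Thus the sum is finite, and $R$ is graded with $\deg t=1$ and $\deg\vartheta_p=\sum a_ip_i$. Set $\cZ:=\Spec R$. The \emph{intrinsic mirror} $Z$ is the fiber of $\cZ$ over $t=1$, which does not depend on $F$. Write $\cZ_0$ for the fiber over $t=0$. The grading gives a $\CC^\times$-action contracting $\cZ$ to a point $0$, and an isomorphism
\[
 \cZ^*\ :=\ \cZ\smallsetminus\cZ_0\ \simeq\ Z\times\CC^\times\,.
\]
For a good index $i$, let $\theta_i:=\vartheta_p$, where $p$ is the $i$th unit vector. We need only two further facts about $R$.

\begin{prop}[\cite{GS1,GS2,GHS}]\label{P:GS}
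\leavevmode
\begin{enumerate}
\item The ring $R/tR$ is the Stanley--Reisner ring of $\Sigma$ in the variables $\theta_i$, and $\vartheta_p$ reduces to $\prod\theta_i^{p_i}$.
\item For each ridge $\rho$ there are homogeneous $x,y,u\in R[\theta_i^{-1}\mid i\in\rho]$ such that
\begin{equation}\label{Eq:chart}
 xy\ =\ t^{k}u\,,\qquad k=F\cdot C_\rho\,,
\end{equation}
and which reduce modulo $t$ to $\theta_j$, $\theta_{j'}$, and $q(C_\rho)\prod_{i\in\rho}\theta_i^{-D_i\cdot C_\rho}$.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorems B and C of~\cite{GS2}, the ring $R$ modulo any power of $t$ is the ring of theta functions of the canonical wall structure. Statement (1) describes its central fiber. By~\cite[\S\S2.4 and 3.4]{GHS}, the open subset of $\Spec R/t^{k+1}R$ on which $\prod_{i\in\rho}\theta_i\neq0$ has coordinate ring
\[
 (\CC[t]/t^{k+1})[w_i^{\pm1}\mid i\in\rho][Z_+,Z_-]\big/\bigl(Z_+Z_--q(C_\rho)\,t^kf\bigr)\,,
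\]
where $f$ is a wall function. Modulo $t$ we have $\theta_i=w_i$, $\theta_j=Z_+$, and $\theta_{j'}=Z_-\prod_{i\in\rho}w_i^{-D_i\cdot C_\rho}$. The functions in the canonical wall structure are congruent to $1$ modulo $t$ and are homogeneous of degree zero, so this description respects the grading. Take $x$ and $y$ to be homogeneous lifts of $Z_+$ and $Z_-\prod w_i^{-D_i\cdot C_\rho}$, and set $u:=xy/t^k$.
\end{proof}

By (1), the functions $t$ and $\theta_i$ embed $\cZ$ in an affine space. The fiber $\cZ_0$ is the disjoint union of the tori $O_\tau\simeq(\CC^\times)^\tau$ for $\tau\in\Sigma$, where $O_\tau$ is the set of points with support $\tau$. Let $\cZ_0^\circ$ be the union of the $O_\tau$ over the facets and ridges. Its complement in $\cZ_0$ has dimension $n-2$. By (2) and flatness, the functions $\theta_i$ $(i\in\rho)$, $x$, $y/u$, and $t$ identify a neighborhood of $O_\sigma\cup O_\rho\cup O_{\sigma'}$ in $\cZ$ with a neighborhood of $\{t=0\}$ in
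\begin{equation}\label{Eq:toric}
 (\CC^\times)^{n-1}\times\{xy=t^k\}\,.
\end{equation}

\begin{lemma}\label{L:normal}
The schemes $\cZ$ and $Z$ are normal and irreducible.
\end{lemma}

\begin{proof}
As $\Sigma$ is pure and its links of positive dimension are connected, $\cZ_0$ satisfies Serre's condition $S_2$. By flatness so does $\cZ$ near $0$, and hence everywhere, by the $\CC^\times$-action. Every component of the singular locus of $\cZ$ contains $0$. One of dimension at least $n$ would meet $\cZ_0$ in dimension at least $n-1$, and so would meet $\cZ_0^\circ$. This is impossible by~\eqref{Eq:toric}. Thus $\cZ$ is normal, and it is connected. The statement for $Z$ follows from $\cZ^*\simeq Z\times\CC^\times$.
\end{proof}

\section{Expectation for $\pi_1(Z)$}\label{S:Expect}

We will use two theorems of Lefschetz type. In the second, the subspace $H$ need not be general.

\begin{prop}[{\cite[Part II, \S\S1.2--1.3]{GM}}]\label{P:Lef}
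Let $M$ be a smooth connected variety of dimension $N$.
\begin{enumerate}
\item If $M$ is locally closed in a projective space and $N\geq3$, then the inclusion of a general hyperplane section induces an isomorphism of fundamental groups.
\item Let $M$ be locally closed in an affine space, let $p\in\overline M$, and let $H$ be an affine subspace through $p$ of codimension at most $N-2$. Write $S_\epsilon$ for the sphere of radius $\epsilon$ about $p$, and $H_{\epsilon'}$ for the $\epsilon'$-neighborhood of $H$. For $0<\epsilon'\ll\epsilon\ll1$, the inclusion $M\cap S_\epsilon\cap H_{\epsilon'}\subset M\cap S_\epsilon$ is bijective on $\pi_0$ and surjective on $\pi_1$.
\end{enumerate}
\end{prop}

The second statement suggests that $\pi_1(\cZ^*)$ is governed by a punctured neighborhood of $\cZ_0^\circ$. To describe this neighborhood, pass to polar coordinates, replacing $\{xy=t^k\}$ in~\eqref{Eq:toric} by
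\[
 \{(|x|,|y|,\arg x,\arg t)\}\ =\ \RR_{\geq0}^2\times S^1\times S^1\,.
\]
These charts glue with $\cZ^*$ to give the Kato--Nakayama space~\cite{KN} of $\cZ^*\cup\cZ_0^\circ$. It has the form $\cZ^*\sqcup\partial$ and maps properly to $\cZ^*\cup\cZ_0^\circ$. Near $\partial$ it is a topological manifold with boundary $\partial$. Thus $\partial$ has a collar, and we obtain a map $\partial\to\cZ^*$, well defined up to homotopy.

Let $\partial_\sigma$ and $\partial_\rho$ be the open subsets of $\partial$ over $O_\sigma$ and over $O_\sigma\cup O_\rho\cup O_{\sigma'}$. Then
\[
 \partial_\sigma\ =\ O_\sigma\times S^1
 \qquad\text{and}\qquad
 \partial_\rho\ \simeq\ O_\rho\times\RR\times S^1\times S^1\,,
\]
and the inclusions $\partial_\sigma\subset\partial_\rho\supset\partial_{\sigma'}$ are homotopy equivalences. To compare their cohomology, consider the rational functions of degree zero
\begin{equation}\label{Eq:z}
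 z_i:=\theta_i/t^{a_i}\quad(i\in\rho)\,,\qquad z_j:=x/t^{a_j}\,,\qquad z_{j'}:=y/t^{a_{j'}}\,.
\end{equation}
By Proposition~\ref{P:GS}(2), the monomial $z^{\delta_\rho}$ is regular near $O_\sigma\cup O_\rho\cup O_{\sigma'}$, and
\begin{equation}\label{Eq:relation}
 z^{\delta_\rho}\ \equiv\ q(C_\rho)\pmod t\,.
\end{equation}
Hence $H^1(\partial_\rho,\ZZ)$ is generated by the classes of $\arg t$ and $\arg z_i$ for $i\in\sigma\cup\sigma'$, with the single relation $\sum_i(\delta_\rho)_i\arg z_i=0$.

For an abelian group $A$, a \emph{parallel field} with values in $A$ is a collection $v=(v_\sigma)$ of vectors $v_\sigma\in A^\sigma\subset A^s$, one for each facet, such that
\begin{equation}\label{Eq:parallel}
 v_\sigma-v_{\sigma'}\ =\ \alpha\,\delta_\rho\quad\text{for some }\alpha\in A\,,
\end{equation}
for every ridge $\rho$. Necessarily $\alpha=(v_\sigma)_j=-(v_{\sigma'})_{j'}$, so any one $v_\sigma$ determines the others. These are the parallel vector fields for the affine structure on the cone over $\Sigma$ used in~\cite{GS2}. Write $\Lambda(A)$ for the group of parallel fields and $\Lambda:=\Lambda(\ZZ)$. Then $\Lambda(\CC)=\Lambda\otimes\CC$.

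A class in $H^1(Z,A)$, pulled back to $\cZ^*$, vanishes on the orbits of $\CC^\times$. Its restriction to $\partial_\sigma$ therefore does not involve $\arg t$, and has the form $\sum_{i\in\sigma}(v_\sigma)_i\arg z_i$. Comparing these on $\partial_\rho$ gives~\eqref{Eq:parallel}. We obtain a homomorphism
\begin{equation}\label{Eq:restriction}
 H^1(Z,A)\ \longrightarrow\ \Lambda(A)\,.
\end{equation}
We are led to expect that $\pi_1(Z)$ is generated by the loops in a single $\partial_\sigma$, and that it has the same rank as $\Lambda$. The next example agrees with this, and shows that the group may have torsion.

\begin{example}\label{E:cubic}
Let $\Delta$ be a nodal cubic in $X=\PP^2$, so that $\Aut(X,\Delta)$ is finite. Blow up the node, and then one of the two points where the cubic meets the exceptional curve. In the standard basis $h,e_1,e_2$ of $\operatorname{Pic}(Y)$, the boundary is the triangle
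\[
 D_1=3h-2e_1-e_2\,,\qquad D_2=e_1-e_2\,,\qquad D_3=e_2\,.
\]
In this example write $x,y,z$ for $\theta_1,\theta_2,\theta_3$ and $t^\beta$ for $t^{F\cdot\beta}$. By Proposition~\ref{P:GS}(1), $\cZ$ is a hypersurface, whose equation expresses $xyz$ as a combination of terms $t^\beta x^ay^bz^c$ with $abc=0$ and $\beta$ effective. If $\beta=dh-m_1e_1-m_2e_2$, then~\eqref{Eq:weights} gives
\[
 m_1=2-b-c\,,\qquad m_2=1-c\,,\qquad 3d=6-a-2b-3c\,.
\]
Intersecting with the nef classes $h$, $h-e_1$, and $2h-e_1-e_2$ gives $d\geq0$, $d\geq m_1$, and $2d\geq m_1+m_2$. This leaves the monomials $y^3$, $z^2$, $xy$, $z$, and $1$. Translating $z$ by a multiple of $t^{h-e_1-e_2}$ removes $xy$, and the equation becomes
\[
 xyz-c_1t^{D_2}y^3-c_2t^{D_3}z^2-c_3t^{h-e_1}z-c_4t^{D_1-h}\ =\ 0\,.
\]
For $x\neq0$, regard the left side as a function of $(y,z)$. It has one critical point near the origin, with critical value
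\[
 -c_4t^{D_1-h}-c_1c_3^3\,t^{D_1}x^{-3}\bigl(1+O(t)\bigr)\,.
\]
By~\eqref{Eq:chart} this has order exactly $F\cdot D_1$ in $t$. Hence $c_4=0$ and $c_1c_3\neq0$. The same argument for $z\neq0$ gives $c_2\neq0$. After rescaling,
\[
 Z\ =\ \{xyz=y^3+z^2+z\}\,.
\]
This smooth surface is the union of the torus $\{yz\neq0\}$ and the lines $\{y=0,\ z=-1\}$ and $\{y=z=0\}$. The orders of $(y,z)$ along these lines are $(1,0)$ and $(1,3)$. Thus $\pi_1(Z)=\ZZ^2/\langle(1,0),(1,3)\rangle=\ZZ/3$. \hfill$\diamond$
\end{example}

\section{Automorphisms of $(X,\Delta)$}\label{S:Aut}

Parallel fields are defined by intersection numbers on the curves $C_\rho$ alone. We show that each of them nevertheless comes from a group acting on all of $X$.

\begin{thm}\label{T:aut}
The group $T$ is a torus, and $\Hom(\CC^\times,T)\simeq\Lambda$.
\end{thm}

\begin{proof}
The group $T$ is linear, as it preserves an ample divisor. It contains no additive subgroup, since a variety with a nonzero logarithmic form of top degree is not covered by affine lines. Thus $T$ is a torus. Its Lie algebra $\mathfrak t$ consists of the vector fields on $X$ tangent to $\Delta$.

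Contraction with $\Omega$ gives an isomorphism
\begin{equation}\label{Eq:contract}
 \mathfrak t\ \xrightarrow{\ \sim\ }\ H^0\bigl(Y,\Omega_Y^{n-1}(\log D)\bigr)\,.
\end{equation}
Indeed, if $\xi\in\mathfrak t$, then $\iota_\xi\Omega$ is logarithmic on a $T$-equivariant log resolution, and the space of logarithmic forms depends only on $U$. Conversely, a logarithmic form equals $\iota_\xi\Omega$ for a vector field $\xi$ on $U$. This field is regular and tangent to $D$ wherever $\Omega$ generates $\Omega^n_Y(\log D)$, that is, away from the components that are not good. In particular, this holds at the generic points of $\Delta$, so $\xi\in\mathfrak t$.

By Proposition~\ref{P:model}(1), every $\xi\in\mathfrak t$ is therefore regular and tangent to $D$ near the curves $C_\rho$. Near a point $D_\sigma$, with local equations $x_i$ for the $D_i$, write $\xi=\sum_{i\in\sigma}\xi_ix_i\,\partial/\partial x_i$. Set $v_\sigma:=(\xi_i(0))\in\CC^\sigma$. The restriction of $\xi$ to $C_\rho\simeq\PP^1$ has weight $\alpha=(v_\sigma)_j$ at $D_\sigma$. For each $i$, the field $\xi$ acts on the line bundle $\cO(D_i)|_{C_\rho}$, with weights $(v_\sigma)_i$ and $(v_{\sigma'})_i$ at the two points. The difference of these weights is $\alpha$ times the degree of the bundle. Thus $v$ satisfies~\eqref{Eq:parallel}, and we have a linear map
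\begin{equation}\label{Eq:weightmap}
 \mathfrak t\ \longrightarrow\ \Lambda(\CC)\,.
\end{equation}
The flows of these fields give a faithful action of $T$ on the analytic germ of $Y$ at $D_\sigma$. Elements of finite order can be linearized, so $T$ acts faithfully on the tangent space there. It is therefore a closed subgroup of $(\CC^\times)^\sigma$, and $\xi\mapsto v_\sigma$ is the inclusion of Lie algebras. Hence~\eqref{Eq:weightmap} is injective, and the preimage of $\Lambda$ is $\Hom(\CC^\times,T)$.

It remains to show that every $v\in\Lambda$ is in the image. Let $D^{[e]}$ be the disjoint union of the $e$-fold intersections of components of $D$, with $D^{[0]}=Y$. By Deligne~\cite[\S3.2]{De1}, the part of weight $2n-2$ of $H^{n-1}(U,\CC)$ is the kernel of the alternating Gysin map
\[
 \gamma\ \colon\ H^0(D^{[n-1]},\CC)\ \longrightarrow\ H^2(D^{[n-2]},\CC)\,.
\]
It has type $(n-1,n-1)$, so the iterated residue maps the right side of~\eqref{Eq:contract} onto $\ker\gamma$.

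For a ridge $\rho$, let $\xi_\rho$ be the vector field on $C_\rho$ that vanishes at $D_\sigma$ and $D_{\sigma'}$ with weights $(v_\sigma)_j$ and $(v_{\sigma'})_{j'}$. It exists since these weights are opposite. Write $\Omega_\tau$ for the iterated residue of $\Omega$ along $D_\tau$. The contraction $w_\rho:=\langle\Omega_\rho,\xi_\rho\rangle$ is a constant. Taking zero on the other curves of $D^{[n-1]}$ gives $w\in H^0(D^{[n-1]},\CC)$. We claim that $\gamma(w)=0$.

We need only consider a surface $D_\tau$ with $\tau\in\Sigma$. The link of $\tau$ is a circle. Let $\rho_1,\dots,\rho_l$ be the ridges containing $\tau$, in cyclic order, and set $\sigma_b:=\rho_b\cup\rho_{b+1}$. Let $\alpha_b$ be the weight of $\xi_{\rho_b}$ at $D_{\sigma_b}$. The residue of $\Omega_\tau$ along $C_{\rho_b}$ is a one-form with residues $c$ at $D_{\sigma_b}$ and $-c$ at $D_{\sigma_{b-1}}$. Here $c$ is independent of $b$, since a double residue changes sign with the order in which it is taken. The component of $\gamma(w)$ on $D_\tau$ is therefore
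\[
 \pm\sum_b\bigl\langle\Res_{C_{\rho_b}}\Omega_\tau,\ \xi_{\rho_b}\bigr\rangle\,[C_{\rho_b}]\ =\ \pm c\,[C]\,,
 \qquad\text{where } C:=\sum_b\alpha_bC_{\rho_b}\,.
\]
Summing~\eqref{Eq:parallel} around the circle gives
\[
 \sum_b\alpha_b\,\delta_{\rho_b}\ =\ \sum_b\,(v_{\sigma_b}-v_{\sigma_{b-1}})\ =\ 0\,.
\]
That is, $D_i\cdot C=0$ for all $i$, and so $F\cdot C=0$. Each $C_{\rho_b}$ is the restriction of some $D_i$ to $D_\tau$, so also $C^2=0$ on $D_\tau$. By the Hodge index theorem $C$ is numerically trivial, which proves the claim.

Consequently there is $\xi\in\mathfrak t$ such that $\iota_\xi\Omega$ has residues $w$. Up to a sign independent of $\rho$, the residue of $\iota_\xi\Omega$ along $C_\rho$ is $\langle\Omega_\rho,\xi|_{C_\rho}\rangle$. Thus one of $\pm\xi$ restricts to $\xi_\rho$ for every $\rho$, and this field maps to $v$.
\end{proof}

\section{Fundamental group of the mirror}\label{S:Main}

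We first state the lemma that makes the fundamental group abelian. Its proof occupies Section~\ref{S:Proof}.

\begin{lemma}\label{L:local}
For any facet $\sigma$, the map $\pi_1(\partial_\sigma)\to\pi_1(\cZ^*)$ is surjective.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Lemma~\ref{L:local}, $\pi_1(Z)$ is a quotient of $\pi_1(\partial_\sigma)=\ZZ^{n+1}$ modulo the class of a circle orbit. That class is primitive, as $\deg t=1$. This proves (1), and it shows that~\eqref{Eq:restriction} is injective. A unit on $Z$ with a holomorphic logarithm has no zeros or poles on a normal compactification, so it is constant. We thus have injections
\[
 \cO(Z)^\times/\CC^\times\ \hookrightarrow\ H^1(Z,\ZZ)\ \hookrightarrow\ \Lambda\,.
\]
By Theorem~\ref{T:aut}, it suffices to show that each $v\in\Lambda$ comes from a unit. We find the divisor of this unit first.

The normal projective variety $\overline Z:=\Proj R$ contains $Z$ as the complement of $E:=\{t=0\}$, which is the support of an effective ample Cartier divisor. The components of $E$ are weighted projective spaces $E_\sigma$, one for each facet. Let $E^\circ$ be the image of $\cZ_0^\circ$. The set $E\smallsetminus E^\circ$ has codimension at least three in $\overline Z$. By~\eqref{Eq:toric}, $\overline Z$ has quotient singularities along $E^\circ$.

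For $\rho\subset\sigma$, let $\mu_{\rho,\sigma}:=z^{v_\sigma}$ be the monomial in the functions~\eqref{Eq:z} attached to $\rho$. It is a rational function on $\overline Z$. Near the image of $O_\sigma\cup O_\rho\cup O_{\sigma'}$ its divisor is supported on $E$, by~\eqref{Eq:chart}. These functions are related in two ways.
\begin{itemize}
\item By~\eqref{Eq:parallel} and~\eqref{Eq:relation}, the ratio $\mu_{\rho,\sigma}/\mu_{\rho,\sigma'}$ is a unit near the image of $O_\sigma\cup O_\rho\cup O_{\sigma'}$, and is constant on that image.
\item For two ridges $\rho,\rho'\subset\sigma$, the ratio $\mu_{\rho,\sigma}/\mu_{\rho',\sigma}$ is a unit near the image of $O_\sigma$, and equals $1$ on that image.
\end{itemize}
They are therefore local equations along $E^\circ$ for a Weil divisor $E_v$ supported on $E$, and the line bundle $\cO(E_v)|_{E^\circ}$ has constant transition functions.

Let $S\subset\overline Z$ be the intersection of $n-2$ general very ample divisors. It is a normal surface meeting $E$ only in $E^\circ$. On its minimal resolution $\widetilde S$, the preimage of $E$ supports an effective divisor $H$ that is nef and big. The pullback of $E_v$ to $\widetilde S$ has degree zero on every component of $H$, since the transition functions are constant there. Thus $E_v\cdot H=E_v^2=0$ on $\widetilde S$, and the Hodge index theorem shows that the class of $E_v$ in $H^2(\widetilde S,\QQ)$ is zero. It follows that $E_v$ is the residue of a class in $H^1(\widetilde S\smallsetminus H,\QQ)$. Restrict this class to $S\cap Z^{\rm sm}$, where $Z^{\rm sm}$ is the smooth locus. By Proposition~\ref{P:Lef}(1), it extends to a class
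\[
 \eta\ \in\ H^1(Z^{\rm sm},\QQ)\,.
\]
As $S$ meets each $E_\sigma$ generically transversally, the residue of $\eta$ along $E_\sigma$ is the coefficient of $E_\sigma$ in $E_v$.

Let $\widetilde Z\to\overline Z$ be a resolution that is an isomorphism over the smooth locus. We claim that its Albanese variety is zero. Quotient singularities are rational, so the Albanese map descends to a neighborhood of $E^\circ$. It is constant on each of the rational varieties $E_\sigma\cap E^\circ$, and so the induced map on $\widetilde S$ contracts $H$. The pullback to $\widetilde S$ of an ample class is then nef and orthogonal to $H$, and hence numerically trivial. Thus the Albanese map is constant on $S$. Since $S$ passes through two general points of $\overline Z$, the claim follows.

The residue of $\eta$ on $\widetilde Z$ is a homologically trivial $\QQ$-divisor. By the claim, a multiple of it is principal. Pushing forward to $\overline Z$ gives an integer $N>0$ and a rational function $f$ with divisor $NE_v$. As $Z$ is normal, $f$ is a unit on $Z$. For a fixed facet $\sigma$, the functions $f/\mu_{\rho,\sigma}^N$ glue to a unit on $E_\sigma\cap E^\circ$. This unit is constant, since the complement of $E_\sigma\cap E^\circ$ in $E_\sigma$ has codimension at least two. Hence the image of $f$ in $\Lambda$ is $Nv$.

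Finally, the loops in $\partial_\sigma$ generate $\pi_1(Z)$, so the winding number of $f$ along every loop in $Z$ is divisible by $N$. The \'etale cover of $Z$ obtained by adjoining an $N$th root of $f$ therefore splits. Thus $f$ is the $N$th power of a unit, and this unit maps to $v$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:main}]
Choose units representing a basis of $\cO(Z)^\times/\CC^\times$. By Theorem~\ref{T:main}, they define a morphism $Z\to T^\vee$ with the stated properties. The algebraic group $\Aut(X,\Delta)$ is finite exactly when $T$ is trivial. Since $\pi_1(Z)$ is a quotient of $\ZZ^n$, it equals $\ZZ^n$ exactly when $\dim T=n$. In that case $X$ is toric, and the reduced invariant anti-canonical divisor $\Delta$ is its toric boundary.
\end{proof}

\begin{remark}\label{R:torsion}
By Lemma~\ref{L:local}, the map~\eqref{Eq:restriction} embeds $\Hom(\pi_1(Z),\CC^\times)$ in $\Lambda(\CC^\times)$. These algebraic groups both have dimension $\dim T$. If $\Lambda(\CC^\times)$ is connected they coincide, and then $\pi_1(Z)=\ZZ^{\dim T}$, exactly as in Assertion~\ref{A:Hori}. This condition depends only on $\Sigma$ and the numbers $D_i\cdot C_\rho$. \hfill$\diamond$
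\end{remark}

\section{Proof of Lemma~\ref{L:local}}\label{S:Proof}

We prove a local form of the lemma at every point of $\cZ_0$, by induction on the codimension of its stratum. Let $p\in O_\tau$, and let $P$ be the intersection of $\cZ$ with a small polydisc centered at $p$ in the coordinates $t,\theta_i$. The set $P^*:=P\smallsetminus\cZ_0$ is connected, as $\cZ$ is normal. Its fundamental group $G_p$ does not depend on the polydisc, and it may also be computed on a small sphere about $p$. Write $\partial(P)$, $\partial_\sigma(P)$, and $\partial_\rho(P)$ for the parts of $\partial$, $\partial_\sigma$, and $\partial_\rho$ over $P$. For a facet $\sigma\supset\tau$, let $N_p\subset G_p$ be the image of $\pi_1(\partial_\sigma(P))$.

\begin{lemma}\label{L:onto}
The map $\pi_1(\partial(P))\to G_p$ is surjective. The subgroup $N_p$ is normal and does not depend on $\sigma$.
\end{lemma}

\begin{proof}
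Let $H$ be a general affine subspace through $p$ of codimension $n-2$ in the hyperplane $\{t=0\}$. Near $p$, it meets $\cZ_0\smallsetminus\cZ_0^\circ$ at most in $p$. Thus $\cZ\cap S_\epsilon\cap H$ is a compact subset of $P\cap\cZ_0^\circ$. For small $\epsilon'$, the set $\cZ^*\cap S_\epsilon\cap H_{\epsilon'}$ then lies in a collar of $\partial(P)$, because the passage to polar coordinates is a proper map.

Apply Proposition~\ref{P:Lef}(2) to the smooth locus of $\cZ^*$, which has dimension $n+1$, and to $H$, which has codimension $n-1$. Loops in the collar generate the fundamental group of the smooth locus of $P^*$. This group surjects onto $G_p$, since $P^*$ is normal.

The space $\partial(P)$ is covered by the sets $\partial_\sigma(P)$ and $\partial_\rho(P)$ for the facets and ridges containing $\tau$. It is connected, by Proposition~\ref{P:model}. The inclusions $\partial_\sigma(P)\subset\partial_\rho(P)$ are homotopy equivalences, so transport along a path in $\partial_\rho(P)$ carries $\pi_1(\partial_\sigma(P))$ onto $\pi_1(\partial_{\sigma'}(P))$. Every path in $\partial(P)$ is a concatenation of paths in the sets of this cover. Thus the image of $\pi_1(\partial_\sigma(P))$ in $\pi_1(\partial(P))$ is normal and independent of $\sigma$, and the same follows for $N_p$.
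\end{proof}

We next recall a local Lefschetz number, as in~\cite{BFQ}. Let $A$ be the ring of holomorphic germs along a finite subset of an analytic space. Let $g$ be an automorphism of finite order that preserves this subset and has no fixed points outside it. The ideal generated by the elements $ga-a$ then has finite colength. Choose generators $f_1,\dots,f_e$ of this ideal that are eigenvectors for $g$, with eigenvalues $\zeta_i\neq1$. For a finitely generated $A$-module $M$ with a compatible action of $g$, the Koszul homology $H_*(f;M)$ is finite-dimensional, and we set
\[
 \lambda_g(M)\ :=\ \prod_{i=1}^e(1-\zeta_i)^{-1}\ \sum_b(-1)^b\tr\bigl(g\mid H_b(f;M)\bigr)\,.
\]
The following properties are immediate from the Koszul complex.
\begin{enumerate}
\item[(a)] The function $\lambda_g$ is additive in equivariant exact sequences.
\item[(b)] If $M$ is finite-dimensional, then $\lambda_g(M)=\tr(g\mid M)$.
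\item[(c)] If $M$ is a direct sum of submodules which $g$ permutes, fixing none, then $\lambda_g(M)=0$.
\end{enumerate}

\begin{lemma}\label{L:induction}
For every $p\in\cZ_0$ we have $G_p=N_p$.
\end{lemma}

\begin{proof}
Let $p\in O_\tau$. We use induction on $d:=n-|\tau|$. If $d\leq1$, then $\partial(P)$ is $\partial_\sigma(P)$ or $\partial_\rho(P)$, and we are done by Lemma~\ref{L:onto}. Suppose that $d\geq2$ and that $Q:=G_p/N_p$ is nontrivial.

Consider the covering of $P^*$ with group $Q$. A point $p'$ of $(P\cap\cZ_0)\smallsetminus O_\tau$ has larger support than $p$, so $G_{p'}=N_{p'}$ by induction, and this group maps into $N_p$. The covering is thus trivial near each such $p'$, and it extends to an unramified covering of $P\smallsetminus O_\tau$. The surjection $\pi_1(\partial(P))\to Q$ factors through the fundamental group of $(P\cap\cZ_0)\smallsetminus O_\tau$, so the covering remains connected over this set.

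Let $L$ be the link of $\tau$. Let $K$ be the Stanley--Reisner cone of $L$, intersected with the polydisc. It is a union of $d$-dimensional coordinate polydiscs, one for each facet of $L$. The set $(P\cap\cZ_0)\smallsetminus O_\tau$ is the product of $K\smallsetminus0$ with a polydisc. As $d\geq2$, the components of $K$ remain simply connected when $0$ is removed. Their nonempty intersections are connected, and they meet in the same pattern as the facets of $L$. Hence $\pi_1(K\smallsetminus0)=\pi_1(L)$, and $Q$ is a quotient of this group. By Proposition~\ref{P:model}, $Q$ is cyclic if $d=2$ and finite if $d>2$. In either case it has a nontrivial finite quotient $\Gamma$. We pass to the covering with group $\Gamma$. Its restriction to $K\smallsetminus0$ is $K'\smallsetminus0$, where $K'$ is the Stanley--Reisner cone of a connected $\Gamma$-covering $L'$ of $L$.

Consider the slice
\[
 W\ :=\ P\cap\{\theta_i=\theta_i(p)\mid i\in\tau\}\,.
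\]
The functions $t$ and $\theta_i-\theta_i(p)$ form a regular sequence at $p$, so $t$ is a nonzerodivisor on $W$ near $p$, with zero scheme $K$. The argument of Lemma~\ref{L:normal} shows that $W$ is normal at $p$: the cone $K$ is $S_2$, and along $K\cap\cZ_0^\circ$ the slice is obtained from~\eqref{Eq:toric} by fixing some of the torus coordinates. By the theorem of Grauert and Remmert~\cite{GR}, our covering of $W\smallsetminus p$ extends to a finite normal covering of $W$ near $p$. Let $A$ be its ring of germs along the fiber over $p$. No element $g\neq1$ of $\Gamma$ has a fixed point outside this fiber, so $\lambda_g$ is defined.

Let $B:=\cO_{K',0}$. A holomorphic function on $K'\smallsetminus0$ extends over $0$ on each component, by Hartogs' theorem, and the values at $0$ agree since $L'$ is connected. Restriction therefore gives a $\Gamma$-equivariant homomorphism $A\to B$. If $a$ is in its kernel, then $a/t$ is holomorphic away from the fiber over $p$, and so lies in $A$ by normality. We obtain an exact sequence
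\[
 0\ \longrightarrow\ A\ \xrightarrow{\ \ t\ \ }\ A\ \longrightarrow\ B\ \longrightarrow\ M\ \longrightarrow\ 0\,.
\]
The cokernel $M$ is supported over $p$, so it is finite-dimensional. Moreover $M^\Gamma=0$, because $B^\Gamma=\cO_{K,0}$ is the image of $\cO_{W,p}\subset A$.

Let $g\neq1$. As $t$ is invariant, (a) and (b) give $\tr(g\mid M)=\lambda_g(B)$. To compute this, let $B_e\subset B$ be the ideal generated by the square-free monomials of degree $e$. Then $B/B_1=\CC$, with trivial action. For $e\geq1$, the module $B_e/B_{e+1}$ is a direct sum of submodules indexed by the faces of $L'$ with $e$ vertices. The deck transformation $g$ fixes no such face, so $\lambda_g(B_e/B_{e+1})=0$ by (c). Hence $\tr(g\mid M)=1$ for every $g\neq1$. It follows that
\[
 0\ =\ |\Gamma|\dim M^\Gamma\ =\ \sum_{g\in\Gamma}\tr(g\mid M)\ =\ \dim M+|\Gamma|-1\,.
\]
This is impossible, as $|\Gamma|>1$.
\end{proof}

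\begin{proof}[Proof of Lemma~\ref{L:local}]
Take $p=0$. The coordinates have positive degrees, so scaling by elements of $(0,1]\subset\CC^\times$ preserves $P^*$ and moves any compact subset of $\cZ^*$ into it. Thus $G_0=\pi_1(\cZ^*)$. By Lemma~\ref{L:induction}, this group is generated by loops in $\partial_\sigma(P)\subset\partial_\sigma$.
\end{proof}

\end{document}
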